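\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\TMF}{\mathit{TMF}}

\begin{document}

\title[Phantom maps and projective cooperations]{Phantom maps and projective cooperations for Landweber exact homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adams and Clarke proved that $K_*K$ is a free $K_*$-module, so that complex $K$-theory has no phantom operations. We determine exactly when this phenomenon persists. For Landweber exact theories $E$ and $F$, with $E_*$ countable and $F$ of finite height at each prime, we give necessary and sufficient conditions for $F_*E$ to be projective over $F_*$. When $F$ is periodic and $F_*$ is countable, the same conditions characterize the absence of phantom maps from $E$ to $F$. There is one condition at each prime, and one more that involves all primes at once. We verify them for elliptic homology and find that $\Ell_*\Ell$ is free over $\Ell_*$, without localizing at a prime. We also construct a theory that has phantom operations although none of its localizations at a prime does.
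\end{abstract}

\maketitle

\section*{Introduction}

A map of spectra is \emph{phantom} if its restriction to every finite spectrum is null. Phantom maps measure the difference between maps of spectra and maps of the homology theories they represent. Adams and Clarke~\cite{AC} showed that complex $K$-theory has no phantom self-maps of any degree. They did so by proving that the ring of cooperations $K_*K$ is free over $K_*$.

For general Landweber exact theories $E$ and $F$, half of this is known. Following work of Franke~\cite{Fr} on elliptic homology, Hovey and Strickland~\cite[Section~2]{HS99} proved that there are no phantom maps from $E$ to $F$ of even degree. They also showed that those of odd degree form the group $\Ext^1_{F_*}(F_*E,F_*)$. The module $F_*E$ is always flat, and the remaining problem is to decide when it is projective.

As far as we know, the literature treats only particular cases. The closest is Baker's freeness theorem for the $I_n$-localization of Johnson--Wilson theory~\cite{Ba00}, which we do not use. Baker also described the cooperations of elliptic homology in terms of modular forms~\cite{Ba95}. Elsewhere, projectivity of the cooperations is imposed as a hypothesis, for example in~\cite[Theorem~9.7]{NOS}.

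We solve the problem for all countable $E_*$ and all $F$ of finite height at each prime. Write $I_{p,h}=(p,v_1,\dots,v_{h-1})$ for the usual invariant ideals, with $I_{p,0}=0$. The \emph{height} of $F$ at $p$ is the supremum of those $h$ for which $F_*/I_{p,h}\neq 0$. Our first result is proved as Theorem~\ref{thm-global}.

\begin{main}\label{main-A}
Let $E$ and $F$ be Landweber exact theories. Suppose that $E_*$ is countable and that $F$ has finite height $n(p)$ at each prime $p$. Then $F_*E$ is projective over $F_*$ if and only if both of the following conditions hold.
\begin{enumerate}
\item For each prime $p$ and each $h$ with $0\le h<n(p)$, the ring $(\Z_p\otimes E_*)/I_{p,h}$ is separated in the $I_{p,n(p)}$-adic topology.
\item For each finitely generated subgroup $V$ of $E_*$, the map
\[
V/pV\longrightarrow E_*/I_{p,n(p)}
\]
is injective for all but finitely many of the primes $p$ with $n(p)>0$.
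\end{enumerate}
\end{main}

Neither condition mentions cooperations, and both are easy to test. Suppose that $E_*$ is finitely generated over a localization of $\Z$. By Krull's intersection theorem, (1) then says that every component of the locus of height at least $h$ over $\Z_p$, embedded or not, meets the locus of height at least $n(p)$. For instance, $E(n)_*E(m)$ is projective exactly when $m\ge n$. Condition (2) is empty for $p$-local $F$. It says that the locus of height at least $n(p)$ escapes every fixed finite system of equations as $p$ grows.

The same conditions govern phantom maps. The next statement is proved as Theorem~\ref{thm-phantom}.

\begin{main}\label{main-B}
In the situation of Theorem~\ref{main-A}, suppose also that $F_*$ is countable and contains a unit of nonzero degree. Then every phantom map from $E$ to a suspension of $F$ is null if and only if \textup{(1)} and \textup{(2)} hold.
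\end{main}

Our main application is the elliptic analogue of the Adams--Clarke theorem, which, like the original, is integral. Let $\Ell=\TMF[1/6]$, so that $\Ell_*=\Z[1/6][c_4,c_6,\Delta^{-1}]$. The following result combines Theorems~\ref{thm-elliptic} and~\ref{thm-free}.

\begin{main}\label{main-C}
The graded $\Ell_*$-module $\Ell_*\Ell$ is free, and so $\Ell\wedge\Ell$ is a wedge of suspensions of $\Ell$. For every $N\ge2$, the cooperations of $\TMF_1(N)$ are projective over its coefficient ring. None of these spectra has a nonzero phantom self-map of any degree.
\end{main}

Theorem~\ref{main-C} does not follow formally from its versions at each prime. Indeed, the following example, constructed in Theorem~\ref{thm-example}, shows that the problem is not local.

\begin{main}\label{main-D}
There is a Landweber exact theory $E$ with $E_*=\Z[x,u^{\pm1}]$, of height two at every prime, with the following properties. For every $p$, the cooperations of $E_{(p)}$ are projective and $E_{(p)}$ has no nonzero phantom self-maps. However, $E_*E$ is not projective, and $E$ has a nonzero phantom self-map of odd degree.
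\end{main}

Here is the plan of the proof. Projectivity descends along faithfully flat maps, so at one prime we may replace $F_*$ by any Landweber exact ring of the same height. This is the change of presentation of~\cite{Ho} and~\cite{HS05}. We choose the Lubin--Tate ring, which is complete and local. Over it, the work of Raynaud and Gruson~\cite{RG} reduces projectivity to a separation property modulo every prime ideal. The Morava stabilizer group then reduces this to the invariant primes, and a monodromy argument transfers the resulting condition to $E_*$. Finally, we use condition (2) to show that any finite set of cooperations causes difficulty at only finitely many primes.

The reduction to invariant primes uses Chai's invariant ideal conjecture~\cite{Ch}. It was proved at all heights in the recent preprints~\cite{OAI} and~\cite{Ma}. Theorems~\ref{main-C} and~\ref{main-D} need only the case of height two, which is due to Barthel, Heard and Naumann~\cite{BHN}. Our methods do not cover targets $F$ of infinite height or sources $E$ with uncountable coefficients.

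\section*{Notation}

Rings are commutative unless we say otherwise. Until Section~\ref{sec-phantom} we ignore gradings, apart from one remark below. We write $\kappa(\q)$ for the residue field of a prime ideal $\q$.

Let $L$ be the Lazard ring, so that an $L$-algebra is a ring with a formal group law. Let $\Gamma=L[b^{\pm1},b_1,b_2,\dots]$ be the Hopf algebroid that classifies isomorphisms $\phi(x)=bx+b_1x^2+\cdots$ of formal group laws. For $L$-algebras $R$ and $B$, put
\[
R*B=R\otimes_L\Gamma\otimes_LB.
\]
This ring classifies isomorphisms from the law of $R$ to the law of $B$. If $R$ is a $\Q$-algebra, then $R*B=(R\otimes B)[b^{\pm1}]$.

Let $v_{p,h}$ be the coefficient of $x^{p^h}$ in the $p$-series, and let $I_{p,h}=(v_{p,0},\dots,v_{p,h-1})$. We omit $p$ when it is fixed. Isomorphic laws have the same ideals $I_h$. An isomorphism from $H$ to $H'$ with derivative $b$ gives
\[
v_h(H)\equiv b^{p^h-1}v_h(H')\pmod{I_h}.
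\]
A prime ideal has \emph{formal height} $h$ at $p$ if it contains $I_h$ but not $v_h$.

An $L$-algebra $B$ is \emph{Landweber exact} if $v_{p,h}$ is a nonzerodivisor on $B/I_{p,h}$ for all $p$ and all $h\geq0$. In that case $R*B$ is flat over $R$ for every $R$, by Landweber's theorem~\cite{La,Na}.

A \emph{Landweber exact theory} is the spectrum $E$ attached to a nonzero, evenly graded, Landweber exact $MU_*$-algebra $E_*$. Rescaling the coordinate turns any isomorphism into a strict one, so
\[
F_* * E_*\cong (F_*E)[b^{\pm1}]
\]
as $F_*$-modules. Thus $F_*E$ is projective if and only if $F_* * E_*$ is.

Let $\kb=\overline{\F}_p$. For $h\ge1$, let $H_h$ be the Honda law over $\F_p$, whose $p$-series is $x^{p^h}$, and let $A_h$ be its automorphism group over $\kb$. We use the following classical facts; see~\cite[Appendix~2]{Ra} and~\cite[Section~5]{Go}.
\begin{itemize}
\item Over a separably closed field of characteristic $p$, every law of height $h$ is isomorphic to $H_h$. Its endomorphism ring is the maximal order in a division algebra of dimension $h^2$ over $\Q_p$.
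\item The subgroup $A_h^{(i)}$ of automorphisms congruent to $x$ modulo $x^{p^{i+1}}$ has index $p^{hi}(p^h-1)$ in $A_h$.
\item Let $C$ be a $\kb$-algebra with a law for which $I_h=0$ and $v_h$ is a unit. Then the ring classifying isomorphisms with $H_h$ is a union of finite Galois extensions of $C$, with groups $A_h/A_h^{(i)}$.
\end{itemize}

\section{Changing the coefficient ring}\label{sec-change}

We begin by showing that, at a fixed prime $p$, the projectivity of $R*B$ depends on $R$ only through its height.

\begin{lemma}\label{lem-heights}
Let $R$ be Landweber exact. A prime $\q$ containing $I_n$ contains a prime of formal height $h$ for each $h<n$.
\end{lemma}

\begin{proof}
The element $v_h$ is a nonzerodivisor in the nonzero ring $(R/I_h)_{\q}$. It is therefore not nilpotent there.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $R$ be a Landweber exact $\Z_{(p)}$-algebra of height $n$, and let $B$ be an $L$-algebra. Then $B\to R*B$ is flat. Its image on spectra contains every prime of residue characteristic $0$ or $p$ that has formal height at most $n$.
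\end{lemma}

\begin{proof}
Flatness is Landweber's theorem. By Lemma~\ref{lem-heights}, $R$ has primes of each formal height from $0$ to $n$. Two laws of the same finite height, over fields of the same characteristic, become isomorphic over a common extension field.
\end{proof}

The next proposition is an application of the weak equivalences of~\cite{Ho,HS05}.

\begin{proposition}\label{prop-change}
Let $R$ and $R'$ be Landweber exact $\Z_{(p)}$-algebras of the same finite height, and let $B$ be an $L$-algebra. Then $R*B$ is projective over $R$ if and only if $R'*B$ is projective over $R'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-cover}, the ring $T=R*R'$ is faithfully flat over both $R$ and $R'$. The two laws are isomorphic over $T$, so there is an isomorphism of $T$-modules
\[
T\otimes_R(R*B)\cong T\otimes_{R'}(R'*B).
\]
Projectivity is preserved by base change, and it descends along faithfully flat maps~\cite{RG,St}.
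\end{proof}

\section{Mittag-Leffler modules}\label{sec-ML}

This section collects the commutative algebra we need. A map of modules is \emph{pure} if it stays injective after tensoring with any module. We use four facts from~\cite[Part~II]{RG}; proofs can also be found in the chapter on commutative algebra of~\cite{St}. Let $M$ be a flat $R$-module.
\begin{enumerate}
\item[(M1)] $M$ is Mittag-Leffler if and only if, for each finite free module $P$ and each $x\in M\otimes_R P$, there is a smallest submodule $P'\subseteq P$ with $x\in M\otimes_R P'$.
\item[(M2)] Projective modules are Mittag-Leffler. If $M$ is countably generated and Mittag-Leffler, it is projective.
\item[(M3)] Pure submodules of Mittag-Leffler modules are Mittag-Leffler. If $R$ is noetherian, every product $R^I$ is flat and Mittag-Leffler.
\item[(M4)] If $M$ is the colimit of a sequence of finite free modules $P_i$, and the tower $\Hom_R(P_i,R)$ satisfies the Mittag-Leffler condition, then $M$ is Mittag-Leffler.
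\end{enumerate}

\begin{lemma}\label{lem-pure}
Let $f\colon P\to M$ be a map from a finite free module to a flat module. If $f\otimes\kappa(\q)$ is injective, then $f_{\q}$ is pure. In particular, $f\otimes\kappa(\q')$ is injective for all primes $\q'\subseteq\q$. If $f\otimes\kappa(\q)$ is injective for all $\q$, then $f$ is pure.
\end{lemma}

\begin{proof}
Write $M_{\q}$ as a filtered colimit of finite free modules. The map $f_{\q}$ factors through one of them. The resulting maps to all later ones are injective modulo $\q$, hence split. So $f_{\q}$ is a filtered colimit of split injections. The last statement follows because purity can be checked locally.
\end{proof}

Now let $(R,\m)$ be a complete noetherian local ring, and let $M$ be flat. Choose elements $e_i\in M$, for $i\in I$, that lift a basis of $M/\m M$. By flatness they form a basis of $M/\m^jM$ over $R/\m^j$ for each $j$. Taking coordinates and passing to the limit gives a linear map
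\[
\varphi=(\varphi_i)\colon M\longrightarrow R^I .
\]
Every ideal $\mathfrak a$ of $R$ is closed. Hence
\begin{equation}\label{eq-kernel}
\ker\bigl(M/\mathfrak aM\to(R/\mathfrak a)^I\bigr)=\bigcap_j\m^j(M/\mathfrak aM).
\end{equation}

\begin{lemma}\label{lem-complete}
Suppose in addition that $M$ is countably generated. Then $M$ is projective if and only if $M/\p M$ is $\m$-adically separated for every prime $\p$ of $R$.
\end{lemma}

\begin{proof}
If $M$ is projective, then $M/\p M$ embeds in a free $R/\p$-module, and so it is separated.

Conversely, the separation hypothesis and \eqref{eq-kernel} show that $\varphi\otimes R/\p$ is injective for all $\p$. A finitely generated module $N$ has a finite filtration with quotients of the form $R/\p$. Since $M$ and $R^I$ are both flat, induction shows that $\varphi\otimes N$ is injective. Thus $\varphi$ is pure, and (M3) and (M2) apply.
\end{proof}

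\section{The Lubin--Tate ring}\label{sec-LT}

We next bring in the Morava stabilizer group. It cuts the conditions of Lemma~\ref{lem-complete} down to finitely many. Fix $p$ and $n\ge1$, and put $k=\F_{p^n}$. In this section and the next,
\[
R_0=\Z_p[[u_1,\dots,u_{n-1}]]\qquad\text{and}\qquad R=W(k)\otimes_{\Z_p}R_0
\]
carry the Lubin--Tate universal deformation $H$ of $H_n$~\cite{LT}. Both are Landweber exact of height $n$. For $1\le h\le n$ we have $I_h=(p,u_1,\dots,u_{h-1})$, and the maximal ideal of $R$ is $\m=I_n$.

The group $G=A_n$ acts on $R$ by $W(k)$-algebra automorphisms. For each $g\in G$ there is an isomorphism $\theta_g\colon gH\to H$, and these are compatible with composition. A central element $z\in\Z_p^\times$ acts trivially on $R$, and we normalize so that $\theta_z=[z]_H$.

\begin{theorem}[{\cite{OAI}, \cite[Proposition~9.1]{Ma}}]\label{thm-chai}
The proper radical ideals of $R$ that are stable under $G$ are $I_0,I_1,\dots,I_n$.
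\end{theorem}

For any $L$-algebra $B$, precomposition with $\theta_g$ defines an action of $G$ on $R*B$. This action is semilinear over $R$ and linear over $B$.

The action is also \emph{locally finite}: every element lies in a finitely generated $G$-stable $R$-submodule. To see this, let $y\in\Gamma\otimes_LB$ have coaction $\sum\gamma_i\otimes y_i$. Then
\[
g(1\otimes y)=\sum\gamma_i(\theta_g)\otimes y_i .
\]
So the orbit of $1\otimes y$ lies in a finitely generated module, and $R$ is noetherian.

\begin{proposition}\label{prop-invariant}
Let $M$ be a flat, countably generated $R$-module with a locally finite semilinear action of $G$. Then $M$ is projective if and only if $M/I_hM$ is $\m$-adically separated for $0\le h<n$.
\end{proposition}

\begin{proof}
Assume that these quotients are separated; the same is trivially true for $h=n$. By Lemma~\ref{lem-complete}, we must prove that $M/\p M$ is separated for every prime $\p$.

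Let $N\subseteq M$ be a $G$-stable submodule with generators $x_1,\dots,x_s$. Let $\rho(\p)$ be the rank over $R/\p$ of the image of $N$ in $M/\p M$. Let $r(\p)$ be the rank of the matrix $(\varphi_i(x_j))$ over $\kappa(\p)$. By \eqref{eq-kernel}, $r(\p)$ is the rank of the image of $N$ in the largest separated quotient of $M/\p M$. It follows that $r(\p)\le\rho(\p)$ and that $r(g\p)=r(\p)$.

The sets $\{\p: r(\p)\le c\}$ are closed, since they are defined by minors, and they are $G$-stable. By Theorem~\ref{thm-chai}, $r(\p)$ depends only on the formal height $h$ of $\p$. Since $I_h\subseteq\p$, Lemma~\ref{lem-pure} gives $\rho(\p)\le\rho(I_h)$. Our assumption gives $\rho(I_h)=r(I_h)$. Altogether,
\[
\rho(\p)\le\rho(I_h)=r(I_h)=r(\p)\le\rho(\p).
\]
The image of $N$ in $M/\p M$ is torsion-free over $R/\p$, because $M$ is flat. The equality of ranks shows that this image embeds in the largest separated quotient. As $M$ is the union of such submodules $N$, the module $M/\p M$ is separated.
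\end{proof}

We will also need two facts about the generic points of the strata. For $0\le h<n$, let $K_h$ be the fraction field of $R/I_h$.

\begin{lemma}\label{lem-fixed}
We have $K_0^G=W(k)[1/p]$, and $K_h^G=k$ for $1\le h<n$.
\end{lemma}

\begin{proof}
The ring $R/I_h$ is factorial. If $f\in K_h$ is nonzero and invariant, then its numerator and denominator in lowest terms generate $G$-stable ideals. By Theorem~\ref{thm-chai}, we have $f=v_h^e\epsilon$ with $e\in\Z$ and $\epsilon$ a unit of $R/I_h$.

For $h=0$, this shows that $K_0^G=R^G[1/p]$ and that $R^G\cap\m=pR^G$. Hence $R^G=W(k)+pR^G$. By iteration and completeness, $R^G=W(k)$.

Now let $h\ge1$, and suppose that $f\notin k$. After inverting $f$ or subtracting a constant, we may assume that $e>0$. Let $\chi_g$ be the derivative of $\theta_g$. Then $g(v_i)\equiv\chi_g^{p^i-1}v_i$ modulo $I_i$, and so $g(\epsilon)=\chi_g^{-e(p^h-1)}\epsilon$. Therefore
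\[
f'=v_{n-1}^{\,e(p^h-1)}\epsilon^{\,p^{n-1}-1}
\]
is a nonzero invariant nonunit of $R/I_{n-1}=k[[u_{n-1}]]$.

The field $K_{n-1}$ is finite over $k((f'))$, so a subgroup $G_0$ of finite index in $G$ acts trivially on it. For $g\in G_0$, the series $\theta_g$ is then an automorphism of $H$ over $R/I_{n-1}$. The group $G_0$ spans the division algebra of dimension $n^2$. Hence the endomorphism ring of $H$ over $R/I_{n-1}$ has $\Z_p$-rank at least $n^2$. But this ring embeds in the endomorphism ring of $H$ over $\overline{K}_{n-1}$, which has rank $(n-1)^2$. This is a contradiction.
\end{proof}

The second fact is a monodromy theorem of Gross~\cite{Gr}. We recall the ramification argument in the form we need.

\begin{lemma}\label{lem-monodromy}
Let $1\le h<n$, and let $K'$ be the field $\kb\otimes_kK_h$. Give $\F_p$ the law $H_h$. Then $\Omega=K'*\F_p$ is a field.
\end{lemma}

\begin{proof}
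Choose an isomorphism $\psi(y)=\sum_{j\ge1}c_jy^j$ from $H$ to $H_h$ over a separable closure of $K'$. The Galois group acts on $\psi$ through a continuous homomorphism to $A_h$. We must show that this homomorphism is onto.

Put $q=p^h$. Over $R/I_h$ we have $[p]_H(x)=V(x^q)$, where $V(y)=v_hy+\cdots$ and $V(y)\equiv v_{h+1}y^p+\cdots$ modulo $v_h$. Since $\psi$ commutes with multiplication by $p$, we have $\psi(V(y))=\sum c_j^qy^j$. Comparing coefficients gives
\begin{equation}\label{eq-igusa}
c_j^q-v_h^jc_j=\sum_{l<j}a_{jl}c_l,
\end{equation}
where $a_{jl}$ is the coefficient of $y^j$ in $V^l$. Modulo $v_h$, we have $a_{jl}\equiv0$ when $pl>j$, and $a_{pl,l}\equiv v_{h+1}^l$.

Let $\nu$ be the $u_h$-adic valuation on $K'$, extended to the separable closure. Then $\nu(K'^\times)=\Z$, $\nu(v_h)=1$ and $\nu(v_{h+1})=0$. Put $\varepsilon_i=q^{-i}/(q-1)$. We claim that $\nu(c_j)\ge\varepsilon_i$ for $p^i\le j<p^{i+1}$, with equality for $j=p^i$.

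The case $j=1$ follows from $c_1^{q-1}=v_h$. Let $j>1$, and assume the claim for smaller indices. If $i=0$, the right side of \eqref{eq-igusa} has valuation at least $1+\varepsilon_0=q\varepsilon_0$. If $i\ge1$, the terms with $pl>j$ have valuation greater than $1$, and $1\ge\varepsilon_{i-1}$. The remaining terms have valuation at least $\varepsilon_{i-1}=q\varepsilon_i$. When $j=p^i$, exactly one term attains this bound, namely the one with $l=p^{i-1}$. The left side of \eqref{eq-igusa} has valuation $q\nu(c_j)$ if $\nu(c_j)\le\varepsilon_0$, and valuation greater than $q\varepsilon_0$ otherwise. The claim follows.

Thus $c_{p^i}$ has degree at least $q^i(q-1)$ over $K'$. It is fixed by the preimage of $A_h^{(i)}$, a subgroup of index $q^i(q-1)$ in $A_h$. So the Galois group maps onto $A_h/A_h^{(i)}$ for every $i$, and hence onto $A_h$.
\end{proof}

\section{Projectivity at one prime}\label{sec-local}

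We can now replace the condition of Proposition~\ref{prop-invariant} by a condition on $B$ itself. Throughout this section $B$ is Landweber exact. We write
\[
M_0=R_0*B\qquad\text{and}\qquad M=R*B=W(k)\otimes_{\Z_p}M_0 .
\]
The inclusion $\Z_p\subseteq R_0$ gives a ring map $\Z_p\otimes B\to M_0$. We will twice use the following form of Artin's lemma~\cite[Chapter~V, \S10]{Bo}. Suppose that a group acts on a field $\Omega$ with fixed field $\Omega_0$, and that $U$ is a vector space over $\Omega_0$. Then every stable $\Omega$-subspace of $\Omega\otimes_{\Omega_0}U$ is spanned by its intersection with $U$.

\begin{proposition}\label{prop-descend}
Let $0\le h<n$, and put $J_0=\bigcap_jI_n^j(M_0/I_h)$. If $J_0\neq0$, then some nonzero element of $(\Z_p\otimes B)/I_h$ maps into $J_0$.
\end{proposition}

\begin{proof}
Put $J=W(k)\otimes_{\Z_p}J_0=\bigcap_j\m^j(M/I_h)$. This is a nonzero $G$-stable ideal of $M/I_h$. By flatness, $M/I_h$ is torsion-free over $R/I_h$. By \eqref{eq-kernel}, so is its quotient by $J$.

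First let $h=0$. Then $K_0\otimes_RJ$ is a nonzero $G$-stable ideal of
\[
K_0*B=(K_0\otimes B)[b^{\pm1}].
\]
The central element $1+p$ fixes $K_0\otimes B$ and multiplies $b$ by $1+p$. So the ideal is homogeneous in $b$, and it meets $K_0\otimes B$ nontrivially. By Artin's lemma and Lemma~\ref{lem-fixed}, it contains a nonzero element of $W(k)[1/p]\otimes B$.

After multiplying by a power of $p$, we have a nonzero element of $W(k)\otimes B$. It maps into $J$, because $M/J$ is torsion-free. Expanding in a $\Z_p$-basis of $W(k)$ gives the required element.

Now let $h\ge1$, and let $K'$ and $\Omega$ be as in Lemma~\ref{lem-monodromy}. The group $G$ acts $\kb$-linearly on $K'$ and on $\Omega$. By Lemma~\ref{lem-fixed}, its fixed field in $K'$ is $\kb$. An invariant element of $\Omega$ has an invariant minimal polynomial over $K'$. So $\Omega^G=\kb$ as well.

Give $\kb$ the law $H_h$. Let $\psi\colon H\to H_h$ be the universal isomorphism over $\Omega$. Sending an isomorphism $\phi$ out of $H$ to $\phi\psi^{-1}$ identifies
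\[
\Omega\otimes_{K'}(K'*B)\cong\Omega\otimes_{\kb}(\kb*B)
\]
as algebras over $\Omega$ and over $B$. The group $G$ precomposes both $\phi$ and $\psi$ with $\theta_g$, and so it fixes $\phi\psi^{-1}$. On the right side, therefore, $G$ acts only on $\Omega$. The group $A_h$ acts only on $\Omega$ on the left side, and it acts diagonally on the right.

The ideal $J'=K'\otimes_RJ$ of $K'*B$ is nonzero and $G$-stable. By Artin's lemma, $\Omega\otimes_{K'}J'$ meets $\kb*B$ in a nonzero ideal, and this ideal is $A_h$-stable. Now $\kb*B$ is a union of finite Galois extensions of $\kb\otimes v_h^{-1}B/I_h$. By Galois descent, our ideal contains a nonzero element $\beta$ of this base ring.

The element $v_h$ is a nonzerodivisor on $B/I_h$, so we may multiply by a power of it and assume that $\beta\in\kb\otimes B/I_h$. The image of $\beta$ in $K'*B$ lies in $J'$. Since $(M/I_h)/J$ is torsion-free, the image of $\beta$ in $\kb\otimes_k(M/I_h)$ lies in $\kb\otimes_kJ=\kb\otimes_{\F_p}J_0$. Expanding in an $\F_p$-basis of $\kb$ finishes the proof.
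\end{proof}

\begin{theorem}\label{thm-local}
Let $S$ be a Landweber exact $\Z_{(p)}$-algebra of finite height $n\ge1$, and let $B$ be a countable Landweber exact $L$-algebra. Then $S*B$ is projective over $S$ if and only if $(\Z_p\otimes B)/I_h$ is $I_n$-adically separated for $0\le h<n$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop-change} and~\ref{prop-invariant}, the module $S*B$ is projective if and only if $M_0/I_h$ is $I_n$-adically separated for all $h<n$. We show that $M_0/I_h$ is separated if and only if $(\Z_p\otimes B)/I_h$ is.

The map $(\Z_p\otimes B)/I_h\to M_0/I_h$ is injective. For $h=0$, this holds because $\Z_p\otimes B$ is torsion-free and $M_0[1/p]=(R_0[1/p]\otimes B)[b^{\pm1}]$. For $h\ge1$, the element $v_h$ is a nonzerodivisor on $B/I_h$, and after inverting it the map is faithfully flat by Lemma~\ref{lem-cover}. So if $M_0/I_h$ is separated, then so is $(\Z_p\otimes B)/I_h$.

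For the converse, put
\[
C_j=(\Z_p\otimes B)/(I_h+I_n^j)=B/(I_h+I_n^j).
\]
The sequence $v_h,\dots,v_{n-1}$ is regular on $B/I_h$. So $C_j$ has a finite filtration whose quotients are free $B/I_n$-modules, and $v_n$ is a nonzerodivisor on $C_j$. By Lemma~\ref{lem-cover}, the map $C_j\to M_0/(I_h+I_n^j)$ is faithfully flat after inverting $v_n$. It is therefore injective.

If $M_0/I_h$ is not separated, Proposition~\ref{prop-descend} now gives a nonzero element of $(\Z_p\otimes B)/I_h$ that vanishes in every $C_j$. So $(\Z_p\otimes B)/I_h$ is not separated.
\end{proof}

\section{Projectivity over the integers}\label{sec-global}

We now let the prime vary. In view of the remark on gradings in the notation section, the following theorem contains Theorem~\ref{main-A}.

\begin{theorem}\label{thm-global}
Let $S$ and $B$ be Landweber exact $L$-algebras. Suppose that $B$ is countable, and that $S$ is nonzero and has finite height $n(p)$ at each prime $p$. Then $S*B$ is projective over $S$ if and only if the following conditions hold.
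\begin{enumerate}
\item For each $p$ and each $0\le h<n(p)$, the ring $(\Z_p\otimes B)/I_{p,h}$ is $I_{p,n(p)}$-adically separated.
\item For each finitely generated subgroup $V\subseteq B$, the map $V/pV\to B/I_{p,n(p)}$ is injective for all but finitely many $p$ with $n(p)>0$.
\end{enumerate}
\end{theorem}

Put $M=S*B$. The rings $S$, $B$ and $M$ are torsion-free, and
\[
M\otimes\Q=(S\otimes B\otimes\Q)[b^{\pm1}].
\]
For a finitely generated subgroup $V\subseteq B$ and an integer $d\ge0$, consider the finite free $S$-module
\[
P(V,d)=\bigoplus_{|j|\le d}(S\otimes V)\,b^j
\]
and its natural map to $M$. This map is rationally a split injection. The images of these maps exhaust $M\otimes\Q$ after tensoring with $\Q$.

\begin{lemma}\label{lem-almost}
If condition \textup{(2)} holds, then for each $V$ and $d$ there is an integer $N\ge1$ such that $P(V,d)[1/N]\to M[1/N]$ is pure.
\end{lemma}

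\begin{proof}
Choose $N$ divisible by the exceptional primes for $V$ and by all primes up to $2d+1$. By Lemma~\ref{lem-pure}, it suffices to show that
\begin{equation}\label{eq-fiber}
\bigoplus_{|j|\le d}(\kappa\otimes V)\,b^j\longrightarrow\kappa*B
\end{equation}
is injective for each residue field $\kappa$ of $S[1/N]$. This is clear in characteristic zero.

Suppose that $\kappa$ has characteristic $p$, and put $n=n(p)$, so that $n\ge1$. Extending $\kappa$ does not affect the injectivity of \eqref{eq-fiber}. Neither does replacing the law on $\kappa$ by an isomorphic one, since this multiplies $b$ by a nonzero scalar. So injectivity depends only on $p$ and on the height $h\le n$ of the law.

For $h=n$ we may take $\kappa=\kb$ with the law $H_n$. Then $\kb*B$ contains $\kb\otimes v_n^{-1}B/I_n$. This ring contains $\kb\otimes V$, by the choice of $N$ and because $v_n$ is a nonzerodivisor on $B/I_n$. The automorphisms $x\mapsto\zeta x$ of $H_n$, for $\zeta\in\F_{p^n}^\times$, fix this subring and multiply the unit $b$ by $\zeta$. Since $2d<p^n-1$, they act on the summands of \eqref{eq-fiber} by distinct characters. Hence \eqref{eq-fiber} is injective.

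Finally let $h<n$. The ring $S$ has a prime of formal height $n$ at $p$. By Lemma~\ref{lem-heights}, this prime contains one of formal height $h$. Lemma~\ref{lem-pure} gives injectivity at the smaller prime, and hence for all laws of height $h$ in characteristic $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
Suppose first that $M$ is projective. Then (1) follows by applying Theorem~\ref{thm-local} to $S_{(p)}$.

To prove (2), embed $M$ as a summand of a free module. The image of $S\otimes V$ lies in a finite free summand of that free module. A rational retraction onto $S\otimes V\otimes\Q$ has bounded denominators on this summand. So $S\otimes V\to M$ is a split injection after inverting some integer $N$.

Let $p$ be a prime not dividing $N$, with $n(p)>0$, and let $\kappa$ be a residue field of $S/I_{p,n(p)}$. Then $\kappa\otimes V\to\kappa*B$ is injective. This map factors through $\kappa\otimes B/I_{p,n(p)}$, and (2) follows.

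Conversely, assume (1) and (2). For every $p$, the module $M_{(p)}$ is projective over $S_{(p)}$. If $n(p)>0$ this is Theorem~\ref{thm-local}, and otherwise $S_{(p)}$ is a $\Q$-algebra. Since $M$ is flat and countably generated, it suffices to verify the criterion (M1).

Let $P$ be finite free, and let $x\in M\otimes_SP$. Choose $V$, $d$ and $N$ so that $x$ lies in $P(V,d)[1/N]\otimes_S P$ and so that the conclusion of Lemma~\ref{lem-almost} holds. Let $Q$ be a submodule of $P[1/N]$. By purity, $x$ lies in $M[1/N]\otimes Q$ if and only if it lies in $P(V,d)[1/N]\otimes Q$. Since $P(V,d)$ is free, there is a smallest such $Q$, which we call $Q_N$. For each prime $p$ dividing $N$, there is likewise a smallest submodule $Q_p$ of $P_{(p)}$ with $x\in M_{(p)}\otimes Q_p$.

Let $P'$ be the kernel of
\[
P\longrightarrow P[1/N]/Q_N\ \oplus\ \bigoplus_{p\mid N}P_{(p)}/Q_p .
\]
The sum is finite and $M$ is flat, so $x\in M\otimes P'$. Now suppose that $x\in M\otimes P''$ for some $P''\subseteq P$. Then $P''[1/N]\supseteq Q_N$, and $P''_{(p)}\supseteq Q_p$ for each $p\mid N$. So the image of $P'$ in $P/P''$ vanishes after inverting $N$, and also after localizing at each prime dividing $N$. It is therefore zero, and $P'\subseteq P''$.
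\end{proof}

\section{Phantom maps}\label{sec-phantom}

We return to graded rings and to topology. Let $E$ and $F$ be Landweber exact theories. By~\cite[Section~2]{HS99}, there is a universal coefficient sequence
\[
0\to\Ext^1_{F_*}(F_*E,F_*)\to F^*E\to\Hom_{F_*}(F_*E,F_*)\to0 .
\]
The left term is the odd part of $F^*E$, and it consists precisely of the phantom maps. The following theorem, together with Theorem~\ref{main-A}, gives Theorem~\ref{main-B}.

\begin{theorem}\label{thm-phantom}
If $F_*E$ is projective, then there are no nonzero phantom maps from $E$ to any suspension of $F$. The converse holds if $E_*$ and $F_*$ are countable and $F_*$ has a unit of nonzero degree.
\end{theorem}

\begin{proof}
The first statement is immediate. For the second, $F_*E$ is a countable flat module over a countable ring. It is therefore the colimit of a sequence of finite graded free modules $P_i$, and
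\[
\Ext^1_{F_*}(F_*E,F_*)={\varprojlim}^1\Hom_{F_*}(P_i,F_*)
\]
in each degree. A tower of countable abelian groups with vanishing $\varprojlim^1$ satisfies the Mittag-Leffler condition~\cite{Gy}. So if there are no phantom maps, this condition holds in each degree.

Multiplication by the unit reduces all degrees to finitely many. Hence the tower of modules $\Hom_{F_*}(P_i,F_*)$ satisfies the Mittag-Leffler condition. Now apply (M4) and (M2).
\end{proof}

Next we show that condition (2) is not a consequence of condition (1). This proves Theorem~\ref{main-D}.

\begin{theorem}\label{thm-example}
There is a Landweber exact theory $E$ of height two at every prime, with $E_*=\Z[x,u^{\pm1}]$, $|x|=0$ and $|u|=2$, such that the pair $(E,E)$ satisfies condition \textup{(1)} but not condition \textup{(2)}. For each $p$, the pair $(E_{(p)},E_{(p)})$ satisfies both conditions.
\end{theorem}

\begin{proof}
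Write $L=\Z[x_1,x_2,\dots]$ with $|x_d|=2d$. For $i\ge1$, the element $v_{p,i}$ is congruent to a unit multiple of $x_{p^i-1}$ modulo $p$ and decomposables~\cite[Appendix~2]{Ra}. An integer $d$ has the form $p^i-1$ for at most one pair $(p,i)$. So we can choose the images of the $x_d$ one after another to obtain a ring map $f\colon L\to\Z[x]$ with
\[
f(v_{p,1})\equiv x\quad\text{and}\quad f(v_{p,2})\equiv1\pmod p
\]
for every prime $p$.

Make $E_*$ a graded $L$-algebra by sending $x_d$ to $f(x_d)u^d$. Then $I_{p,1}=(p)$, $I_{p,2}=(p,x)$ and $I_{p,3}=(1)$. So $E_*$ is Landweber exact of height two at every prime.

The rings $\Z_p\otimes E_*$ and $E_*/p$ are noetherian domains in which $I_{p,2}$ is a proper ideal. Thus (1) holds, both for $E$ and for each $E_{(p)}$. Condition (2) is empty for $E_{(p)}$. It fails for $E$, since the subgroup $V=\Z x$ maps to zero in $E_*/I_{p,2}$ for every $p$.
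\end{proof}

\section{Elliptic homology}\label{sec-elliptic}

In this last section we prove Theorem~\ref{main-C}. Let $B_1=\Ell_*$. For $N\ge2$, let $B_N=\TMF_1(N)_*$. This is the $\Z[1/N]$-algebra that classifies elliptic curves with a point of order $N$ and a nowhere vanishing invariant differential. Up to the choice of coordinate, the case $N=2$ is the theory of Landweber, Ravenel and Stong~\cite{LRS}.

We use the following standard facts; see~\cite{KM}. The ring $B_N$ is smooth over $\Z[1/N]$, or over $\Z[1/6]$ if $N=1$, and its fibers are geometrically integral. It is Landweber exact, of height two at each prime that has not been inverted. Its homogeneous elements are the modular forms that are meromorphic at the cusps. Modulo $p$, the element $v_{p,1}$ is the Hasse invariant, a holomorphic form of weight $p-1$ that vanishes at no cusp.

\begin{theorem}\label{thm-elliptic}
Let $E$ be $\Ell$, or $\TMF_1(N)$ with $N\ge2$. Then $E_*E$ is projective over $E_*$, and $E$ has no nonzero phantom self-maps of any degree.
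\end{theorem}

\begin{proof}
Write $B=E_*$, and let $p$ be a prime that is not invertible in $B$. The rings $\Z_p\otimes B$ and $B/p$ are noetherian domains, and $I_{p,2}$ is a proper ideal in each. Condition (1) follows from Krull's intersection theorem.

Let $V\subseteq B$ be a finitely generated subgroup. By generic freeness, $V/pV\to B/p$ is injective for all but finitely many $p$. Choose $a$ and $w$ so that $\Delta^aV$ consists of sums of holomorphic forms of weights at most $w$. Suppose that $p-1>w$.

Let $f$ be a holomorphic form modulo $p$ of weight at most $w$, and suppose that $f=v_{p,1}g$ in $B/p$. Since $v_{p,1}$ vanishes at no cusp, $g$ is holomorphic. It has negative weight, and so $g=0$. The ideal $(v_{p,1})$ is homogeneous and $\Delta$ is a unit. It follows that the image of $V$ in $B/p$ meets $(v_{p,1})$ trivially. This proves condition (2), and Theorems~\ref{thm-global} and~\ref{thm-phantom} apply.
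\end{proof}

It remains to pass from projective to free. We use a theorem of Bass~\cite[Theorem~3.1]{Bs}. Let $\Lambda$ be a noetherian ring, not necessarily commutative, and let $P$ be a countably generated projective $\Lambda$-module. The theorem says that $P$ is free if $P/\mathfrak aP$ fails to be finitely generated for every proper two-sided ideal $\mathfrak a$.

\begin{theorem}\label{thm-free}
The graded $\Ell_*$-module $\Ell_*\Ell$ is free. Consequently, $\Ell\wedge\Ell$ is a wedge of suspensions of $\Ell$.
\end{theorem}

\begin{proof}
Put $B=\Ell_*$ and $P=\Ell_*\Ell$. The module $P$ is torsion-free, and $P\otimes\Q=B\otimes B\otimes\Q$. So $P$ is concentrated in degrees divisible by $4$.

Since $\Delta$ is a unit of degree $24$, the category of graded $B$-modules concentrated in these degrees has the finitely generated projective generator $\bigoplus_{i=0}^5\Sigma^{4i}B$. It is therefore equivalent to the category of modules over a ring $\Lambda$, and $\Lambda$ is a finite module over the degree-zero subring $\Z[1/6][j]$ of $B$. The quotients of $\Lambda$ by its maximal two-sided ideals are simple artinian. The simple objects are the modules $\Sigma^{4i}B/\mathfrak n$, where $\mathfrak n$ is a maximal homogeneous ideal. By Bass's theorem, it suffices to show that $(P/\mathfrak nP)_{4i}$ is infinite-dimensional over $(B/\mathfrak n)_0$ for all $\mathfrak n$ and $i$.

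The ring $B/\mathfrak n$ is a quotient of one of the rings
\[
B/(c_6),\qquad B/(c_4),\qquad B[(c_4c_6)^{-1}].
\]
Each of these has the form $D[t^{\pm1}]$, where $D$ is a domain of characteristic zero in degree $0$, and $t$ is $c_4$, $c_6$ or $c_6/c_4$ respectively.

The degree $4i$ part of $D[t^{\pm1}]\otimes_BP$ is a projective $D$-module. Its rationalization is the degree $4i$ part of $D[t^{\pm1}]\otimes B\otimes\Q$. This has infinite rank, because $B\otimes\Q$ is infinite-dimensional in every degree divisible by $4$. Projective modules over local rings are free, so a projective module of infinite rank over a domain has infinite-dimensional fibers. One of these fibers is $(P/\mathfrak nP)_{4i}$, as required.

Finally, a homogeneous basis of $P$ defines a map from a wedge of suspensions of $\Ell$ to $\Ell\wedge\Ell$, and this map is an isomorphism on homotopy groups.
\end{proof}

\end{document}
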